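\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ak}{\mathcal{A}_k}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Testing Identity of Structured Distributions with a Single Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Diakonikolas, Kane, and Nikishkin proved that $\Theta(\sqrt{k}/\eps^2)$ samples are necessary and sufficient to decide whether an unknown distribution on $[n]$ equals a given one or is $\eps$-far from it in $\Ak$ distance. We give a short, self-contained proof of their theorem. The tester compares one weighted collision count with a threshold. The mean of this count is bounded by the Cauchy--Schwarz inequality, and its second moment by the triangle inequality.
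\end{abstract}

\section{Introduction} \label{sec:intro}

What does a tester lose by not knowing where two distributions differ? Suppose that $p$ is a known distribution on $[n]=\{1,\ldots,n\}$, and that an unknown distribution $q$ either equals $p$ or differs from it by a total of $\eps$ on the parts of some partition into $k$ intervals. If we were told the partition, this would be identity testing on $k$ points, which takes $\Theta(\sqrt{k}/\eps^2)$ samples~\cite{Pan08,VV14}. The main theorem of Diakonikolas, Kane, and Nikishkin~\cite{DKN15a} says that hiding the partition costs only a constant factor. Their testers for piecewise polynomial, log-concave, multimodal, and monotone hazard rate distributions all follow from it.

This paper gives a simpler proof of that theorem, for the full range of parameters. The upper bound consists of two short lemmas and one application of Chebyshev's inequality. No result on distribution testing is used as a black box. Table~\ref{tab:compare} compares the two arguments.

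\begin{table}[ht]
\centering
\begin{tabular}{|p{0.19\textwidth}|p{0.37\textwidth}|p{0.34\textwidth}|}
\hline
\bf Step & \bf Proof in \cite{DKN15a} & \bf This proof \\ \hline\hline
From $\Ak$ to $L_2$ & An auxiliary ``scale-sensitive'' distance, compared with both sides via an extremal partition & Fill the witness set with grid cells and apply Cauchy--Schwarz \\ \hline
One scale & A Poissonized statistic, with five variance terms bounded in turn & The triangle inequality for one matrix \\ \hline
All scales & A tester per scale, majority votes, and a union bound & Add the statistics and threshold once \\ \hline
\end{tabular}
\caption{The steps of the upper bound, after the reduction to uniformity.}
\label{tab:compare}
\end{table}

\subsection{Related and Prior Work} \label{ssec:literature}

\noindent {\bf Distribution Property Testing.}
Goldreich and Ron~\cite{GR00} introduced collision counting as a uniformity test, and Diakonikolas, Gouleakis, Peebles, and Price~\cite{DGPP16} showed that it is sample optimal. We count collisions between two independent samples, as is done for uniformity testing in~\cite{DGKR19}. Such split-sample inner products are common in statistics (see~\cite{KR20}), as is the use of Frobenius norms to express the variance of inner-product statistics (see~\cite{CQ10}). The lower bound is Paninski's~\cite{Pan08}; we include its standard proof only for completeness.

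\smallskip

\noindent {\bf Testing under the $\Ak$ Distance.}
When both distributions are unknown, the sample complexity is $\Theta(\max\{k^{4/5}/\eps^{6/5},\sqrt{k}/\eps^2\})$~\cite{DKN15b}. This recovers the identity testing bound only for $\eps=O(k^{-3/8})$. Refinements for bounded domains appear in~\cite{DKN17}. For multidimensional histograms, Diakonikolas, Kane, and Peebles~\cite{DKP19} give an identity tester that is optimal up to logarithmic factors in fixed dimension. Bun, Desai, and Ferreira Pinto~\cite{BDF26} treat arbitrary classes of distinguishing sets, with general bounds that are tight up to a quadratic gap. We are not aware of an earlier simplification of~\cite{DKN15a} that retains the optimal bound for all $k$ and $\eps$.

\smallskip

\noindent {\bf Comparison with Prior Work.}
We keep three ideas from~\cite{DKN15a}: stretch the domain so that $p$ becomes uniform, measure $L_2$ discrepancies on nested grids with geometrically growing weights, and focus on the intervals where $q$ has less mass than $p$. Decomposing an interval into cells of nested grids is also a standard device. Its closest uses are in~\cite{DKN17}, where the $\Ak$ distance is tracked while adjacent points are repeatedly merged, and in the oblivious coverings of~\cite{DKP19}; see also~\cite{DNNR09} for the earth mover's distance.

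Our contribution is the shorter analysis. Once the weights are in place, the plain decomposition loses no logarithmic factor, so the scale-sensitive distance is unnecessary. In addition, the second moment at one scale has a bound that can simply be summed over scales, however strongly they are correlated.

\section{Our Results and Techniques} \label{sec:results}

\subsection{Basic Definitions} \label{ssec:defs}

We identify a distribution on a finite set with its vector of probabilities, and write $U_\ell$ for the uniform distribution on $[\ell]$. For distributions $p,q$ on $[n]$ and $2\le k\le n$, let
\[
\|q-p\|_{\Ak}=\max_{I_1,\ldots,I_k}\ \sum_{i=1}^k |q(I_i)-p(I_i)|,
\]
where the maximum is over partitions of $[n]$ into $k$ intervals. The length of a set $S\subseteq[0,1]$ is denoted by $|S|$. The Frobenius norm of a matrix is $\|M\|_F=(\sum_{a,b}M_{ab}^2)^{1/2}$, so that $\|vv^{\top}\|_F=\|v\|_2^2$ for every vector $v$.

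\subsection{Our Results} \label{ssec:results}

We reprove the following theorem.

\begin{theorem}[Theorem 1 of \cite{DKN15a}] \label{thm:main}
Let $2\le k\le n$ and $0<\eps\le1$. For every explicit distribution $p$ on $[n]$, a computationally efficient algorithm can distinguish $q=p$ from $\|q-p\|_{\Ak}\ge\eps$, with success probability at least $2/3$, using $O(\sqrt{k}/\eps^2)$ samples from the unknown distribution $q$ on $[n]$. In the worst case over $p$, every algorithm for this task needs $\Omega(\sqrt{k}/\eps^2)$ samples.
\end{theorem}

For $1<\eps\le 2$, the upper bound follows by running the tester with $\eps=1$. Some restriction on $\eps$ is implicit in the lower bound, since at $\eps=2$ the supports are disjoint and one sample suffices.

The upper bound is proved in Section~\ref{sec:main} and the lower bound in Appendix~\ref{sec:lb}. As observed in~\cite{DKN15a}, the theorem gives an $L_1$ identity tester with $O(\sqrt{k}/\eps^2)$ samples for any class within which the $\Ak$ and $L_1$ distances differ by at most $\eps/2$.

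\subsection{Our Techniques} \label{ssec:techniques}

We first move the problem to the unit interval by the classical randomized distribution function transform. Let $P_i=p_1+\cdots+p_i$, with $P_0=0$. To \emph{stretch} a sample $i$, replace it by the point
\[
P_{i-1}+Vp_i, \qquad V \text{ uniform on } [0,1] \text{ and drawn afresh}.
\]
Let $q'$ be the law of a stretched sample from $q$. If $q=p$, then $q'$ is uniform on $[0,1]$. In general $q'$ may have atoms, as we allow $p_i=0$.

For $j\ge0$, divide $[0,1]$ into $\ell_j=k\cdot16^j$ intervals of equal length, the \emph{cells of level $j$}. Each cell has the form $[a,b)$, except that the last one also contains $1$. Thus every cell splits into $16$ cells of the next level. Let $q^{(j)}$ be the vector of masses that $q'$ gives to the cells of level $j$, and put
\[
d_j=\|q^{(j)}-U_{\ell_j}\|_2 .
\]

A union of $k$ intervals can be almost filled using $O(k)$ cells from each level. Up to a small remainder, its discrepancy is therefore $O(\sqrt{k}\sum_j d_j)$, which is $O\big((k\sum_j2^jd_j^2)^{1/2}\big)$. So we estimate $\sum_j 2^jd_j^2$. Each term is handled by the following lemma, whose short proof is in Appendix~\ref{sec:moment}.

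\begin{lemma} \label{lem:moment}
Let $r$ be a distribution on $[\ell]$ and let $d=\|r-U_\ell\|_2$. Let $x$ and $y$ be the empirical distributions of two independent samples of size $m$ from $r$. Then $T=\langle x-U_\ell,\,y-U_\ell\rangle$ satisfies
\[
\E[T]=d^2 \qquad\text{and}\qquad \sqrt{\E[T^2]}\le d^2+\frac2m\left(\frac1{\sqrt{\ell}}+d\right).
\]
\end{lemma}

The term $1/\sqrt{\ell_j}$ shrinks by a factor of $4$ from one level to the next, while the weight only doubles. This is why all the levels together cost no more than a constant times the coarsest one.

\section{Testing Identity under the $\Ak$-norm} \label{sec:main}

We fix the parameters
\[
m=\left\lceil 2^{18}\sqrt{k}/\eps^2\right\rceil,\qquad \tau=2^{-10}\eps^2/k,\qquad J=\lfloor\log_2(2/\eps)\rfloor .
\]
Since $J\ge1$ and $1/\eps<2^J\le2/\eps$, we have $16^J\ge8/\eps$ and $\sum_{j=0}^J2^j\le4/\eps$. No effort has been made to optimize the constants.

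\medskip

\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm} Weighted-Collisions$(p,q,k,\eps)$

\begin{enumerate}
\item Draw two independent samples of size $m$ from $q$, and stretch every point.
\item For $0\le j\le J$, let $x^{(j)}$ and $y^{(j)}$ be the empirical distributions of the two stretched samples on the cells of level $j$. Compute
\[
Z=\sum_{j=0}^J2^j\,T_j,\qquad\text{where } T_j=\langle x^{(j)}-U_{\ell_j},\,y^{(j)}-U_{\ell_j}\rangle .
\]
\item Accept if $Z<\tau/2$, and reject otherwise.
\end{enumerate}
}}

\medskip

Expanding the inner product gives $T_j=c_j/m^2-1/\ell_j$, where $c_j$ counts the pairs of points, one from each sample, that share a cell of level $j$. After one sort, each $c_j$ is found in a single pass. As $J\le\log_2m$, the algorithm uses $O(n+m\log m)$ arithmetic operations.\footnote{Real random numbers are only a convenience. If all the $p_i$ are multiples of $1/N$, replace $Vp_i$ by a uniformly random multiple of $1/(N\ell_J)$ in $[0,p_i)$, or by $0$ if $p_i=0$. The law of the cells containing the point is unchanged.}

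\begin{proposition} \label{prop:main}
The algorithm accepts with probability at least $2/3$ if $q=p$, and rejects with probability at least $2/3$ if $\|q-p\|_{\Ak}\ge\eps$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moment}, the mean of $Z$ is
\[
D=\sum_{j=0}^J2^jd_j^2 .
\]
Put $B=\max\{D,\tau\}$. The triangle inequality for the norm $\sqrt{\E[(\cdot)^2]}$, which requires no independence between levels, together with Lemma~\ref{lem:moment} gives $\sqrt{\E[Z^2]}\le D+\eta$, where
\begin{equation} \label{eqn:eta}
\eta=\frac2m\sum_{j=0}^J2^j\left(\frac{4^{-j}}{\sqrt{k}}+d_j\right)
\le\frac{4}{m\sqrt{k}}+\frac{8\sqrt{D}}{m\eps}
\le\frac{\tau}{64}+\frac{\sqrt{\tau D}}{1024}
\le\frac{B}{36}.
\end{equation}
The first inequality uses $d_j\le\sqrt{D}$ and $\sum_{j\le J}2^j\le4/\eps$, and the second uses the values of $m$ and $\tau$. Hence $\Var[Z]\le2D\eta+\eta^2\le3B\eta\le B^2/12$. By Chebyshev's inequality, with probability at least $2/3$,
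\begin{equation} \label{eqn:good}
|Z-D|<B/2 .
\end{equation}

For completeness, suppose $q=p$. Then $D=0$ and $B=\tau$, so (\ref{eqn:good}) gives $Z<\tau/2$.

For soundness we use the following lemma, proved in Section~\ref{ssec:structural}.

\begin{lemma} \label{lem:structural}
If $\|q-p\|_{\Ak}\ge\eps$, then $D\ge\tau$.
\end{lemma}

\noindent In this case $B=D$, so (\ref{eqn:good}) gives $Z>D/2\ge\tau/2$.
\end{proof}

\subsection{Proof of Structural Lemma} \label{ssec:structural}

Fix a partition attaining $\|q-p\|_{\Ak}$. The differences $p(I)-q(I)$ over its parts sum to zero, so the positive ones sum to at least $\eps/2$. To each part $I=\{a,\ldots,b\}$ with $p(I)>q(I)$, associate the open interval $(P_{a-1},P_b)$. It has length $p(I)$, and only samples from $I$ can be stretched into it. These open intervals are disjoint, so their union $S$ satisfies
\[
|S|-q'(S)\ge\eps/2 .
\]

Let $S_j$ be the union of the cells of level $j$ contained in $S$, and let $S_{-1}=\emptyset$. Then $S_{-1}\subseteq S_0\subseteq\cdots\subseteq S_J\subseteq S$. A cell that meets $S$ without lying inside it contains one of the at most $2k$ endpoints of our intervals. Therefore $S\setminus S_j$ is covered by at most $2k$ cells of level $j$. This has two consequences.
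\begin{enumerate}
\item[(i)] We have $|S\setminus S_J|\le2k/\ell_J\le\eps/4$. Since $q'(S_J)\le q'(S)$, it follows that $|S_J|-q'(S_J)\ge\eps/4$.
\item[(ii)] The layer $R_j=S_j\setminus S_{j-1}$ is a union of at most $32k$ cells of level $j$. For $j\ge1$ this holds because $R_j\subseteq S\setminus S_{j-1}$, and for $j=0$ because there are only $k$ cells.
\end{enumerate}
Applying Cauchy--Schwarz within each layer, and then across the layers, we obtain
\[
\frac{\eps}{4}\le\sum_{j=0}^J\big(|R_j|-q'(R_j)\big)
\le\sqrt{32k}\,\sum_{j=0}^Jd_j
\le\sqrt{32k}\,\Big(\sum_{j=0}^J2^{-j}\Big)^{1/2}\sqrt{D}
\le8\sqrt{kD}.
\]
Thus $D\ge\eps^2/(1024k)=\tau$. \qed

\section{Conclusions and Future Work} \label{sec:concl}

One weighted collision count is a sample optimal identity tester in $\Ak$ distance. It can also be made to run in time linear in the sample size, like the uniformity tester of~\cite{DKN15a}. To do so, compute $T_j$ from only the first $\lceil(3/4)^jm\rceil$ points of each sample, and count collisions by hashing. Since $(4/3)^jd_j\le2^{j/2}d_j\le\sqrt{D}$, the only effect on the bounds in (\ref{eqn:eta}) is that $4/(m\sqrt{k})$ becomes $6/(m\sqrt{k})$, and we still have $\eta\le25B/1024\le B/36$. The expected number of operations is then $O(m)$, after $O(n)$ preprocessing.

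Our analysis uses only two moments, so reaching error probability $\delta$ by repetition costs a factor of $\log(1/\delta)$. It would be interesting to find an equally short argument with the optimal dependence on $\delta$.

\appendix

\section*{Appendix: Omitted Proofs}

\section{Estimating the $L_2$ Distance to Uniform} \label{sec:moment}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Write $\Delta=r-U_\ell$. The vectors $x-U_\ell$ and $y-U_\ell$ are independent, and each has mean $\Delta$ and the multinomial covariance matrix $(\diag(r)-rr^{\top})/m$. Their common second moment matrix is therefore
\[
M=\Delta\Delta^{\top}+\frac{\diag(r)-rr^{\top}}{m}.
\]
Independence gives $\E[T]=\langle\Delta,\Delta\rangle=d^2$ and
\[
\E[T^2]=\sum_{a,b}\E\big[(x-U_\ell)_a(x-U_\ell)_b\big]\;\E\big[(y-U_\ell)_a(y-U_\ell)_b\big]=\|M\|_F^2 .
\]
By the triangle inequality, $\|M\|_F\le d^2+(\|r\|_2+\|r\|_2^2)/m$. Finally, $\|r\|_2^2\le\|r\|_2\le1/\sqrt{\ell}+d$.
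\end{proof}

\section{The Sample Lower Bound} \label{sec:lb}

We follow~\cite{Pan08}. Let $s=\lfloor k/2\rfloor$, and let $p$ be uniform on $[2s]\subseteq[n]$. For $z\in\{-1,1\}^s$, define a distribution $q_z$ on the same set by
\[
q_z(2i-1)=\frac{1+\eps z_i}{2s},\qquad q_z(2i)=\frac{1-\eps z_i}{2s}\qquad(1\le i\le s).
\]
The partition $\{1\},\ldots,\{k-1\},\{k,\ldots,n\}$ shows that $\|q_z-p\|_{\Ak}\ge\eps$.

Suppose that a tester succeeds with $m$ samples. Let $\mu=p^{\otimes m}$, and let $\nu$ be the average of $q_z^{\otimes m}$ over all $z$. The tester accepts with probability at least $2/3$ under $\mu$ and at most $1/3$ under $\nu$, so $\|\nu-\mu\|_1\ge2/3$. By Cauchy--Schwarz,
\[
\frac{13}{9}\le1+\|\nu-\mu\|_1^2\le1+\sum_{\omega\in[2s]^m}\frac{(\nu(\omega)-\mu(\omega))^2}{\mu(\omega)}=\sum_{\omega\in[2s]^m}\frac{\nu(\omega)^2}{\mu(\omega)} .
\]
For independent uniform sign vectors $z$ and $w$, the last sum equals
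\[
\E\Bigg[\bigg(\sum_{a=1}^{2s}\frac{q_z(a)q_w(a)}{p_a}\bigg)^{m}\Bigg]
=\E\Bigg[\bigg(1+\frac{\eps^2\langle z,w\rangle}{s}\bigg)^{m}\Bigg]
\le\cosh^s\!\Big(\frac{m\eps^2}{s}\Big)
\le\exp\Big(\frac{m^2\eps^4}{2s}\Big).
\]
Here we used $0\le1+t\le e^t$ for $t\ge-1$, and then $\cosh t\le e^{t^2/2}$. Hence $m\ge\sqrt{2s\ln(13/9)}/\eps^2=\Omega(\sqrt{k}/\eps^2)$, which completes the proof of Theorem~\ref{thm:main}. \qed

\medskip

The bound also holds for $p=U_n$ when $\eps\le1/2$. Replace the $2s$ points by consecutive blocks of $\lfloor n/(2s)\rfloor$ points, of total mass $\alpha\ge1/2$, and multiply the masses in the $i$th pair of blocks by $1\pm\eps z_i/\alpha$. The $\Ak$ distance is still at least $\eps$, and the same calculation applies with $\eps^2/\alpha$ in place of $\eps^2$.

\end{document}
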